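\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\dd}{\mathtt d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{A short proof of the invariance theorem for smooth vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a continuous unitary representation $(\pi,\cH)$ of a locally convex Lie
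group $G$, together with a continuous unitary one-parameter group $(U_t)$ that
implements automorphisms of $G$. Neeb, Salmasian and Zellner proved that
$U_f=\int_\R f(t)U_t\,dt$ maps smooth vectors to smooth vectors if the induced
action on $\g$ is equicontinuous and $f\in L^1(\R)$, or if it is polynomially
bounded and $f\in\cS(\R)$. We derive this theorem from the elementary rule for
differentiating an integral once with respect to a real parameter. The argument
does not require $G$ to have an exponential function. We also give a short,
self-contained proof of their spectral translation formula.
\end{abstract}

\section{Introduction}

If two operators on a vector space satisfy $[B,Y]=\lambda Y$, then
\[ Y\ker(B-\mu)\subseteq\ker(B-\lambda-\mu). \]
To use this relation in a unitary representation of a Lie group, with $Y$ coming
from the Lie algebra, one has to replace eigenspaces by spectral subspaces. One
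also has to know that the spectrum of a smooth vector can be cut down without
destroying its smoothness. For infinite dimensional Lie groups both points were
settled by Neeb, Salmasian and Zellner in \cite{NSZ15}. The purpose of this note
is to simplify the proofs.

The setting is as follows. Let $G$ be a Lie group modeled on a locally convex
space, $\g$ its Lie algebra, and $(\pi,\cH)$ a strongly continuous unitary
representation of $G$. The space $\cH^\infty$ of \emph{smooth vectors} consists of
those $v$ for which $\pi^v(g):=\pi(g)v$ is a smooth function of $g$. It carries the
derived representation $\dd\pi$ of $\g_\C$. We fix a homomorphism
$\gamma\colon\R\to\Aut(G)$ into the group of Lie group automorphisms and a strongly
continuous unitary one-parameter group $(U_t)_{t\in\R}$ such that
\[ \pi(g)U_t=U_t\pi(\gamma_{-t}(g))\qquad(g\in G,\ t\in\R). \]
Every continuous unitary representation of $G\rtimes_\gamma\R$ provides such a
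pair $(\pi,U)$. We write $\alpha_t$ for the automorphism of $\g_\C$ induced by
$\gamma_t$, and $U_fv:=\int_\R f(t)U_tv\,dt$ for $f\in L^1(\R)$.

Zellner's Invariance Theorem \cite[Thm.~2.3]{NSZ15} states that
$U_f\cH^\infty\subseteq\cH^\infty$ under matching conditions on the growth of
$\alpha$ and the decay of $f$ (Theorem~\ref{thm:inv} below). Its original proof has
three ingredients. An induction based on a Fa\`a di Bruno formula converts bounds
on left invariant derivatives into bounds on higher derivatives in a chart
\cite[Lemma~2.1]{NSZ15}. A theorem on integrals with a parameter in a locally
convex space \cite[Lemma~A.4]{NSZ15} then shows that the matrix coefficients of
$U_fv$ are smooth. Finally, \cite[Thm.~7.2]{Ne10} leads from smooth matrix
coefficients to smooth vectors.

A second route is offered by the criteria for smoothness in terms of the
generators of the groups $\pi(\exp\R x)$. They are due to Neeb
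\cite[Lemmas~3.3, 3.4]{Ne10} for locally exponential groups and were extended in
\cite{NS13}, \cite[Prop.~2.3]{Ze15} and \cite[\S1]{NSZ17}. The last version also
yields the Invariance Theorem, if one restricts $\pi$ to the closure of
$\cH^\infty$ and moves the closed generators under the integral. Here the work lies
in the criterion. Its proof recovers derivatives along arbitrary curves from
derivatives along one-parameter groups, by pairing with a dense set of
differentiable vectors.

Our proof needs neither the three ingredients above nor the generators and the
duality argument. It rests on two observations. First, the vectors $U_tv$ are
already smooth, so that we can differentiate along an arbitrary curve in $G$ from
the start. Second, $\pi(g)$ can be taken out of the integral
\[ \Psi_n(g,x_1,\dots,x_n)
   =\int_\R f(t)\,\pi(g)\dd\pi(x_1)\cdots\dd\pi(x_n)U_tv\,dt, \]
so that the joint continuity of $\Psi_n$ reduces to that of a multilinear map. The
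first derivative of $\Psi_n$ is a sum of values of $\Psi_n$ and $\Psi_{n+1}$, and
hence all these maps are smooth. This last step is a variant of the induction in
\cite[Lemma~3.4]{Ne10} and \cite[\S1]{NSZ17}.

Section~\ref{sec:spec} treats the spectral translation formula
\cite[Thm.~3.1]{NSZ15}. In \cite{NSZ15} it is reduced, by means of quotients of
convolution algebras, to a theorem on equivariant bilinear maps
\cite[Prop.~A.14]{Ne13} which goes back to Arveson \cite{Ar74}; see
\cite[\S6]{Ni23} for a later extension of this theory. We apply the classical idea
behind such results, Fourier analysis in two variables, directly to the function
$(s,t)\mapsto\dd\pi(\alpha_sy)U_tv$. Besides the Spectral Theorem this requires only
Wiener's division lemma, whose proof is recalled in the appendix.

\section{The Invariance Theorem}

We use the standard calculus on locally convex spaces \cite{Ne06}. A continuous map
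$\Psi$ is $C^1$ if its directional derivatives exist in charts and define a
continuous map $\dd\Psi$ on the tangent bundle. It is $C^{k+1}$ if, in addition,
$\dd\Psi$ is $C^k$. Left translation gives a diffeomorphism $G\times\g\to TG$,
$(g,y)\mapsto g.y$.

For $v\in\cH^\infty$ and $y\in\g=T_\1G$, put $\dd\pi(y)v:=\dd\pi^v(y)$. If $G$ has an
exponential function, this is the derivative of $\pi(\exp sy)v$ at $s=0$.
Differentiating $\pi^v(gh)=\pi(g)\pi^v(h)$ at $h=\1$ gives
\begin{equation}\label{eq:orbit}
 \dd\pi^v(g.y)=\pi(g)\dd\pi(y)v .
\end{equation}
The left hand side is smooth in $(g,y)$, so $\dd\pi(y)v\in\cH^\infty$. For
$\bx=(x_1,\dots,x_n)$ we abbreviate $\dd\pi(\bx):=\dd\pi(x_1)\cdots\dd\pi(x_n)$, which
is the identity for $n=0$. By iterating \eqref{eq:orbit} we see that
$\pi(g)\dd\pi(\bx)v$ is smooth in $(g,\bx)$. In particular,
$\bx\mapsto\dd\pi(\bx)v$ extends to a continuous complex $n$-linear map on
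$\g_\C^n$. Thus for $n\geq1$ there is a continuous seminorm $p$ on $\g_\C$, depending
on $v$ and $n$, with
\begin{equation}\label{eq:mult}
 \|\dd\pi(\bx)v\|\leq p(x_1)\cdots p(x_n)\qquad(\bx\in\g_\C^n).
\end{equation}

The theorem will be a special case of the following lemma.

\begin{lem}\label{lem:int}
Let $u\colon\R\to\cH$ be a Bochner integrable function with values in $\cH^\infty$.
Suppose that for each $n\geq1$ there are $m_n\in L^1(\R)$ and a continuous seminorm
$q_n$ on $\g$ such that
\begin{equation}\label{eq:dom}
 \|\dd\pi(\bx)u(t)\|\leq m_n(t)\,q_n(x_1)\cdots q_n(x_n)
 \qquad(t\in\R,\ \bx\in\g^n).
\end{equation}
Then $w:=\int_\R u(t)\,dt$ is a smooth vector, and
$\dd\pi(\bx)w=\int_\R\dd\pi(\bx)u(t)\,dt$ for all $\bx\in\g^n$.
\end{lem}

\begin{proof}
Let $g\in G$ and $y\in\g$, and let $c\colon[-\eps,\eps]\to G$ be any smooth curve with
$c(0)=g$ and $c'(0)=g.y$. Write $c'(s)=c(s).\xi(s)$, where $\xi$ is a continuous curve
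in $\g$. By \eqref{eq:orbit},
\begin{equation}\label{eq:curve}
 \frac{d}{ds}\,\pi(c(s))\dd\pi(\bx)u(t)=\pi(c(s))\,\dd\pi(\xi(s))\dd\pi(\bx)u(t).
\end{equation}

\textbf{Step 1: Continuity.}
For $g=\1$ and $s=0$, formula \eqref{eq:curve} exhibits $\dd\pi(y)\dd\pi(\bx)u(\cdot)$
as the pointwise limit of a sequence of difference quotients. By induction on $n$,
all the functions $\dd\pi(\bx)u(\cdot)$ are therefore strongly measurable. In view of
\eqref{eq:dom}, we may define, for $n\geq0$,
\[ \omega_n(\bx):=\int_\R\dd\pi(\bx)u(t)\,dt,\qquad
   \Psi_n\colon G\times\g^n\to\cH,\quad\Psi_n(g,\bx):=\pi(g)\omega_n(\bx). \]
Again by \eqref{eq:dom}, the $n$-linear map $\omega_n$ is continuous. The action
$G\times\cH\to\cH$ is continuous because $\pi$ is unitary and strongly continuous.
Hence $\Psi_n$ is continuous.

\textbf{Step 2: The first derivative.}
Since $q_{n+1}\circ\xi$ is bounded, the right hand side of \eqref{eq:curve} has norm
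at most $Cm_{n+1}(t)$, with $C$ independent of $s$ and $t$. The mean value inequality
and dominated convergence therefore allow us to differentiate under the integral:
\begin{equation}\label{eq:shift}
 \frac{d}{ds}\Big|_{s=0}\Psi_n(c(s),\bx)=\Psi_{n+1}(g,y,\bx).
\end{equation}
For $\bz\in\g^n$, we expand the polynomial $\omega_n(\bx+s\bz)$ in powers of $s$ and
obtain
\begin{equation}\label{eq:system}
 \frac{d}{ds}\Big|_{s=0}\Psi_n(c(s),\bx+s\bz)
 =\Psi_{n+1}(g,y,\bx)+\sum_{j=1}^n\Psi_n(g,x_1,\dots,z_j,\dots,x_n),
\end{equation}
where $z_j$ replaces $x_j$. We may take for $c$ a straight line in a chart. So all
directional derivatives of $\Psi_n$ exist, and $\dd\Psi_n$ is the right hand side of
\eqref{eq:system}, viewed as a function of $(g,y,\bx,\bz)$.

\textbf{Step 3: Smoothness.}
If all $\Psi_n$ are $C^k$, then \eqref{eq:system} shows that they are all $C^{k+1}$.
They are $C^0$ by Step~1, hence smooth. In particular, $w=\omega_0$ and all the
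$\omega_n(\bx)$ are smooth vectors. For $g=\1$, formula \eqref{eq:shift} now reads
$\dd\pi(y)\omega_n(\bx)=\omega_{n+1}(y,\bx)$, whence $\dd\pi(\bx)w=\omega_n(\bx)$.
\end{proof}

The growth conditions of \cite[Def.~2.2]{NSZ15} take the following form in terms of
seminorms.

\begin{dfn}
We say that $\alpha$ is \emph{polynomially bounded} if each continuous seminorm $p$
on $\g_\C$ admits a continuous seminorm $q$ and an integer $N\geq0$ with
\begin{equation}\label{eq:growth}
 p(\alpha_tx)\leq(1+|t|)^Nq(x)\qquad(t\in\R,\ x\in\g_\C).
\end{equation}
It is \emph{equicontinuous} if one can always take $N=0$.
\end{dfn}

\begin{thm}[Zellner's Invariance Theorem]\label{thm:inv}
Suppose that
\begin{itemize}
\item[\rm(a)] $f\in L^1(\R)$ and $\alpha$ is equicontinuous, or that
\item[\rm(b)] $f$ lies in the Schwartz space $\cS(\R)$ and $\alpha$ is polynomially
bounded.
\end{itemize}
Then $U_fv\in\cH^\infty$ for every $v\in\cH^\infty$. Moreover, for
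$y_1,\dots,y_n\in\g_\C$,
\begin{equation}\label{eq:formula}
 \dd\pi(y_1)\cdots\dd\pi(y_n)U_fv
 =\int_\R f(t)U_t\,\dd\pi(\alpha_{-t}y_1)\cdots\dd\pi(\alpha_{-t}y_n)v\,dt.
\end{equation}
\end{thm}

\begin{proof}
The orbit map of $U_tv$ is $U_t\circ\pi^v\circ\gamma_{-t}$. By the chain rule,
$U_tv\in\cH^\infty$ and
\begin{equation}\label{eq:cov}
 \dd\pi(\bx)U_tv=U_t\,\dd\pi(\alpha_{-t}x_1)\cdots\dd\pi(\alpha_{-t}x_n)v
 \qquad(\bx\in\g_\C^n).
\end{equation}
Given $n\geq1$, choose $p$ as in \eqref{eq:mult}, and then $q$ and $N$ as in
\eqref{eq:growth}, with $N=0$ in case~(a). For $u(t):=f(t)U_tv$ we get
\[ \|\dd\pi(\bx)u(t)\|\leq|f(t)|(1+|t|)^{nN}q(x_1)\cdots q(x_n). \]
In both cases $|f(t)|(1+|t|)^{nN}$ is integrable, so Lemma~\ref{lem:int} applies. It
gives $U_fv\in\cH^\infty$ and, with \eqref{eq:cov}, formula \eqref{eq:formula} for
$y_j\in\g$. Both sides of \eqref{eq:formula} are complex multilinear in
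$y_1,\dots,y_n$, so it holds for $y_j\in\g_\C$.
\end{proof}

\begin{rmk}
In \cite{NSZ15} it is also assumed that $G$ has a smooth exponential function and
that $\gamma$ is a continuous action. Neither assumption was used above. Other
growth rates are covered by the same proof. For instance, if \eqref{eq:growth}
holds with $e^{N|t|}$ in place of $(1+|t|)^N$, then the theorem holds for every $f$
such that $e^{M|t|}f(t)$ is integrable for all $M$.
\end{rmk}

\section{The Spectral Translation Formula}\label{sec:spec}

From now on $\g$ is complete and the maps $t\mapsto\alpha_ty$, $y\in\g_\C$, are
continuous. We treat two cases at once:
\begin{itemize}
\item[(i)] $\alpha$ is equicontinuous, and the symbol $\cA$ stands for $L^1$;
\item[(ii)] $\alpha$ is polynomially bounded, and $\cA$ stands for $\cS$.
\end{itemize}
In either case $\alpha_ay:=\int_\R a(t)\alpha_ty\,dt$ exists in $\g_\C$ for
$a\in\cA(\R)$. The Fourier transform on $\R^d$ is
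$\widehat a(\lambda):=\int a(t)e^{i\lambda\cdot t}\,dt$. For $I\subseteq L^1(\R^d)$,
let $Z(I)$ be the set of common zeros of the functions $\widehat a$, $a\in I$.
Following \cite[Def.~A.5]{NSZ15}, we define the spectra of $y\in\g_\C$ and $v\in\cH$ by
\begin{align*}
 \Spec_\alpha(y;\cA)&:=Z(\{a\in\cA(\R):\alpha_ay=0\}),\\
 \Spec_U(v)&:=Z(\{b\in L^1(\R):U_bv=0\}),
\end{align*}
and the spectral subspaces for $E,F\subseteq\R$ by
\begin{align*}
 \g_\C(E;\cA)&:=\{y\in\g_\C:\Spec_\alpha(y;\cA)\subseteq\overline E\},\\
 \cH^\infty(F)&:=\{v\in\cH^\infty:\Spec_U(v)\subseteq\overline F\}.
\end{align*}
The Spectral Theorem gives $\|U_bv\|^2=\int|\widehat b|^2\,d\nu_v$, where $\nu_v$ is the
spectral measure of $v$. Hence $\Spec_U(v)=\supp\nu_v$, and for each $\mu$ outside this
set there is a Schwartz function $b$ with $U_bv=0$ and $\widehat b(\mu)\neq0$.

\begin{thm}[Spectral translation formula]\label{thm:spec}
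In both cases {\rm(i)} and {\rm(ii)}, and for arbitrary $E,F\subseteq\R$,
\[ \dd\pi(\g_\C(E;\cA))\,\cH^\infty(F)\subseteq\cH^\infty(E+F). \]
\end{thm}

\begin{proof}
Let $y\in\g_\C(E;\cA)$ and $v\in\cH^\infty(F)$. It suffices to show that
$U_f\dd\pi(y)v=0$ for every $f\in\cS(\R)$ such that $\supp\widehat f$ is compact and
disjoint from $\overline{E+F}$. Using \eqref{eq:cov}, put
\[ \Phi(s,t):=\dd\pi(\alpha_sy)U_tv=U_t\,\dd\pi(\alpha_{s-t}y)v . \]
The second expression shows that $\Phi\colon\R^2\to\cH$ is continuous and that
$\|\Phi(s,t)\|\leq C(1+|s-t|)^N$, with $N=0$ in case (i). By Fubini's Theorem,
\[ I:=\Big\{k\in\cA(\R^2):\iint k(s,t)\Phi(s+s',t+t')\,ds\,dt=0
   \ \text{ for all }s',t'\in\R\Big\} \]
is an ideal of the convolution algebra $\cA(\R^2)$.

For $a,b\in\cA(\R)$, the continuity of $x\mapsto\dd\pi(x)v$ and
Theorem~\ref{thm:inv} give, respectively,
\begin{align*}
 \int_\R a(s)\Phi(s+s',t)\,ds&=U_t\,\dd\pi(\alpha_{s'-t}\alpha_ay)v,\\
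 \int_\R b(t)\Phi(s,t+t')\,dt&=\dd\pi(\alpha_sy)U_{t'}U_bv .
\end{align*}
So the function $a(s)b(t)$ belongs to $I$ as soon as $\alpha_ay=0$ or $U_bv=0$. If
$\lambda\notin\overline E$ or $\mu\notin\overline F$, we can choose such a pair with
$\widehat a(\lambda)\widehat b(\mu)\neq0$, taking a Gaussian for the unconstrained
factor. Thus $Z(I)\subseteq\overline E\times\overline F$.

Now let $h\in\cS(\R)$ have a compactly supported Fourier transform, and put
$k(s,t):=h(s-t)f(t)$. The support of
$\widehat k(\lambda,\mu)=\widehat h(\lambda)\widehat f(\lambda+\mu)$ is compact. It
misses $\overline E\times\overline F$ because
$\overline E+\overline F\subseteq\overline{E+F}$. By Lemma~\ref{lem:wiener} we have
$k\in I$, and the substitution $r=s-t$ yields
\[ 0=\iint k(s,t)\Phi(s,t)\,ds\,dt=U_f\int_\R h(r)\,\dd\pi(\alpha_ry)v\,dr . \]
Choose $h$ with integral $1$ and apply this to $jh(j\,\cdot)$, $j\in\N$. The last
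integral becomes $\int_\R h(r)\dd\pi(\alpha_{r/j}y)v\,dr$, which tends to $\dd\pi(y)v$ by
dominated convergence. Therefore $U_f\dd\pi(y)v=0$.
\end{proof}

\appendix
\section{Appendix: Division in convolution algebras}

For $L^1$ the following lemma goes back to Wiener \cite{Wi32}, and the dilation
argument is the classical one (cf.\ \cite[Ch.~9]{Ru91}). For $\cS(\R)$ compare
\cite[Lemma~A.7]{NSZ15}.

\begin{lem}\label{lem:wiener}
Let $I$ be an ideal of the convolution algebra $L^1(\R^d)$ or $\cS(\R^d)$. Then $I$
contains every $k\in\cS(\R^d)$ for which $\supp\widehat k$ is compact and disjoint
from $Z(I)$.
\end{lem}

\begin{proof}
By a finite smooth partition of unity, it is enough to find for each
$\lambda\notin Z(I)$ an open neighborhood $W$ such that
$\widehat k\in C_c^\infty(W)$ implies $k\in I$. Multiplication by a character is an
automorphism of either algebra, so we may assume that $\lambda=0$. Pick $m\in I$ with
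$\widehat m(0)=1$.

In the Schwartz case take $W:=\{\widehat m\neq0\}$. Then
$\widehat k/\widehat m\in C_c^\infty(W)$ is the Fourier transform of some
$l\in\cS(\R^d)$, and $k=m*l\in I$.

In the $L^1$ case choose $\chi\in\cS(\R^d)$ with $\widehat\chi=1$ on the unit ball. Put
$\chi_\eps(t):=\eps^d\chi(\eps t)$ and $\rho:=\chi_\eps-m*\chi_\eps$. Since $\int m=1$,
dominated convergence gives
\[ \|\rho\|_1\leq\int_{\R^d}|m(s)|\,\|\chi-\chi(\cdot-\eps s)\|_1\,ds<1 \]
for sufficiently small $\eps>0$. On the open ball $W$ of radius $\eps$ about $0$ we
have $\widehat m=1-\widehat\rho$. If $\widehat k\in C_c^\infty(W)$, then
$l:=k+\rho*k+\rho*\rho*k+\cdots$ converges in $L^1(\R^d)$ and satisfies
$\widehat m\,\widehat l=\widehat k$. Again $k=m*l\in I$.
\end{proof}

\end{document}
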